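\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath, amssymb, amsthm, dsfont}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\unit}{\mathds{1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
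\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Cc}{\C_{\mathrm{c}}}
\newcommand{\Ct}{\C_{\mathrm{t}}}
\newcommand{\Gle}[1]{\Gamma_{\leqslant #1}}
\newcommand{\Lge}[1]{L_{\geqslant #1}}
\newcommand{\E}[1]{E\langle #1\rangle}

\title{Torsion models via the Cousin tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balchin, Greenlees, Pol and Williamson showed that a rigidly-compactly generated tensor-triangulated category with finite dimensional Noetherian Balmer spectrum is equivalent to a \emph{torsion model}. We give a short proof, valid for all assembly data. Restoring one missing vertex in each layer of the model reveals a Cousin tower, and one induction along this tower shows that the reconstruction functor detects zero objects. The adelic model, on which the original proof depends, becomes a corollary.
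\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Objects of a tensor-triangulated category can often be cut into pieces of small support. In commutative algebra this leads to the Cousin complex, and in chromatic homotopy theory to the monochromatic layers. The Balmer spectrum~\cite{Balmer} gives a common description. If it is Noetherian of finite dimension $d$, then each object $X$ has a \emph{Cousin tower}
\[0=\Gle{-1}X\to\Gle{0}X\to\cdots\to\Gle{d}X=X\]
whose $k$th cofibre is supported in dimension exactly $k$. These cofibres do not determine $X$, and Balchin, Greenlees, Pol and Williamson~\cite{BGPW} identified the data needed to glue them together.

\begin{thm*}[Informal version]
An object amounts to the cofibres in its Cousin tower, together with gluing maps between modules over adelic rings.
\end{thm*}

The purpose of this paper is to give a short proof. The idea can be seen in the derived category of $\Z$. Put $\mathbb{A}=\Q\otimes\widehat{\Z}$. An object of the torsion model consists of a rational complex $V$, a torsion complex $T$, and a $\widehat{\Z}$-linear map $\mathbb{A}\otimes V\to T$. It is the solid part of the following diagram, in which the rows are cofibre sequences and the left square is a pullback.
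\[
\begin{tikzcd}
F_1 \ar[r,dotted]\ar[d,dotted] & V\ar[d]\ar[r,dotted] & F_0\ar[d,dotted,"\simeq"]\\
\bullet\ar[r,dotted] & \mathbb{A}\otimes V\ar[r] & T
\end{tikzcd}
\]
The complex reconstructed from these data is $F_1$. If $F_1\simeq0$, then $V\simeq T$ is both rational and torsion, so the whole diagram vanishes.

In general an object $N$ of the model has layers $N^d,\dots,N^0$. The layer $N^k$ is indexed on non-empty subsets of $\{0,\dots,k\}$, and its vertex $N^k(k)$ is supported in dimension $k$. Filling in a vertex $F_k$ at the empty set produces cofibre sequences
\[F_k\to N^k(k)\to F_{k-1}\]
with $F_{-1}\simeq0$, where $F_d$ is the reconstructed object. Hence $F_k$ is supported in dimensions at most $k$, and the argument just given can be repeated in each layer. Reconstruction therefore detects zero objects. Since it is right adjoint to a fully faithful functor, we obtain the main theorem of~\cite{BGPW}.

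\begin{thm*}[\ref{thm:main}]
Let $\C$ be a rigidly-compactly generated stable symmetric monoidal $\infty$-category with finite dimensional Noetherian Balmer spectrum. For all assembly data and every associated adelic cube, the functor $(-)_\tors\colon\C\to\Ct$ to the torsion model is an equivalence.
\end{thm*}

\subsection*{Other approaches}
The model and the theorem are due to~\cite{BGPW}, which builds on the one-dimensional case~\cite{onestep} and on Greenlees' abelian torsion model~\cite{Greenlees}. To our knowledge it contains the only previous proof. That proof first establishes the adelic model of~\cite{BG}, by a d\'evissage using right adjoints to evaluation functors~\cite[\S4]{BGPW}. It then transports the adelic model through several auxiliary categories of cubes~\cite[\S\S5--8]{BGPW}, and identifies the image by a case analysis containing a further induction~\cite[Theorem 9.11]{BGPW}. Here Lemma~\ref{lem:rotate} does the transport, and Proposition~\ref{prop:conservative}, which is the new step, replaces both the d\'evissage and the case analysis. We need neither the splitting theorems of~\cite[\S2.2]{BGPW} nor a support theory for non-compact objects.

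Two of our steps rework ideas from these sources, and we prove both in full. Lemma~\ref{lem:rings} corresponds to~\cite[Lemma 4.6]{BGPW}. Proposition~\ref{prop:layers} is the computation behind~\cite[Theorem 4.7 and Proposition 9.7]{BGPW}, which goes back to the cubical reduction of~\cite[\S8]{BG}; see also~\cite{Kim}. Recognizing an equivalence by the conservativity of a right adjoint is a standard device in descent theory. Related reconstructions by fracture squares and cubes appear in~\cite{AB, AMGR, NPR}, but are not used here.

\subsection*{Structure of the paper}
Section~\ref{sec:rings} isolates the two properties of the adelic rings that we need. Section~\ref{sec:cubes} sets up the diagram categories, and Section~\ref{sec:model} proves the theorem. Section~\ref{sec:examples} contains examples, on which the proof does not depend.

\subsection*{Conventions}
Categories are $\infty$-categories, and rings are commutative algebra objects. We write $\PP([k])$ for the poset of subsets of $[k]=\{0,\dots,k\}$, with $[-1]=\varnothing$, and we abbreviate $\{k\}$ to $k$. Two of the definitions in~\cite{BGPW} need interpretation. Remarks~\ref{rem:cube} and~\ref{rem:coherence} say how we read them.

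\section{Localization functors and adelic rings}\label{sec:rings}

We first collect some standard facts, and then prove the only lemma in which the geometry of the Balmer spectrum plays a part.

\begin{hyp}\label{hyp}
We fix a rigidly-compactly generated stable symmetric monoidal category $(\C,\otimes,\unit)$, with $\otimes$ preserving colimits in each variable, whose Balmer spectrum $\Spc(\C^\omega)$ is Noetherian of finite dimension $d$.
\end{hyp}

\subsection{Local duality}
Write $\q\leqslant\p$ if $\q\in\overline{\{\p\}}$, and let $\dim\p$ be the greatest length of a chain descending from $\p$. For each prime $\p$ there is a compact object $K_\p$ with support $\overline{\{\p\}}$~\cite[Corollary 2.17]{Balmer}. Let $V\subseteq\Spc(\C^\omega)$ be specialization closed. An object is \emph{$V$-torsion} if it lies in the localizing $\otimes$-ideal generated by the $K_\p$ with $\p\in V$. It is \emph{$V^c$-local} if every map to it from a $V$-torsion object is null.

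\begin{prop}[{\cite[Theorems 3.3.3 and 3.3.5]{HPS}, \cite[Theorems 4.1 and 5.18]{BF}}]\label{prop:standard}
Let $V$ and $W$ be specialization closed, and let $X\in\C$.
\begin{enumerate}[(1)]
\item There is a cofibre sequence $\Gamma_VX\to X\to L_{V^c}X$ whose first term is $V$-torsion and whose last term is $V^c$-local. It is obtained by tensoring $X$ with the sequence for $\unit$.
\item We have $\Gamma_V\Gamma_W\simeq\Gamma_{V\cap W}$ and $\Gamma_{\Spc(\C^\omega)}\simeq\mathrm{id}$.
\item The functor $\Gamma_V$ inverts the completion map $X\to\Lambda_VX:=\underline{\mathrm{Hom}}(\Gamma_V\unit,X)$.
\end{enumerate}
\end{prop}

In particular, the $V^c$-local objects form a $\otimes$-ideal which is closed under products and retracts. An object that is both $V$-torsion and $V^c$-local is zero, and hence so is the tensor product of a $V$-torsion and a $V^c$-local object.

For $V=\{\p\mid\dim\p\leqslant k\}$ we write $\Gle{k}$ and $\Lge{k+1}$ for these functors, and speak of $\Gle{k}$-torsion and $\Lge{k+1}$-local objects. Thus $\Gle{-1}=0$ and $\Gle{d}=\mathrm{id}$, and there are cofibre sequences
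\begin{equation}\label{eq:E}
\Gle{k-1}\unit\to\Gle{k}\unit\to\E{k}:=\Lge{k}\Gle{k}\unit.
\end{equation}

\subsection{Adelic cubes}
We fix \emph{assembly data}: a subposet $\A\subseteq\Spc(\C^\omega)$ and a retraction $\alpha\colon\Spc(\C^\omega)\to\A$ which preserves order and dimension. The basic case is $\alpha=\mathrm{id}$. Each $x\in\A$ determines specialization closed sets
\[V_x=\{\p\mid\alpha(\p)\not\geqslant x\}\qquad\text{and}\qquad W_x=\{\p\mid\alpha(\p)\leqslant x\},\]
and we put $L_x=L_{V_x^c}$ and $\Lambda_x=\Lambda_{W_x}$. Since $\alpha$ preserves dimension,
\begin{equation}\label{eq:Vx}
\text{if $\dim\p\leqslant\dim x$ and $\alpha(\p)\neq x$, then $\p\in V_x$.}
\end{equation}

\begin{defn}\label{defn:cube}
An \emph{adelic cube} is a functor $R\colon\PP([d])\to\CAlg(\C)$ with $R(\varnothing)=\unit$ such that, for all $0\leqslant k\leqslant d$ and $A\subseteq[k-1]$, the edge $R(A)\to R(A\cup k)$ is one of the canonical maps
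\[R(A)\to\prod_{\dim x=k}L_xR(A)\qquad\text{or}\qquad R(A)\to\prod_{\dim x=k}L_x\Lambda_xR(A).\]
\end{defn}

Adelic cubes exist. The localizations $L_x$ and $\Lambda_x$ are compatible with the tensor product, so they induce coaugmented endofunctors of $\CAlg(\C)$~\cite[Proposition 2.2.1.9]{HA}. For each $k$, let $T_k$ be either $\prod_{\dim x=k}L_x$ or $\prod_{\dim x=k}L_x\Lambda_x$. Starting from $\unit$, replace the cube $C$ constructed so far by $C\to T_kC$, for $k=0,\dots,d$ in turn.

\begin{rem}\label{rem:cube}
The formula in~\cite[Definition 4.1]{BGPW} takes the second option exactly when $A=\varnothing$. The functor constructed in the proof of~\cite[Lemma 4.3]{BGPW} takes it only when $k=0$, where $V_x\cap W_x=\varnothing$ and so $L_x\Lambda_x\simeq\Lambda_x$. Definition~\ref{defn:cube} covers both. We allow this freedom because the first formula does not always extend to a functor (Example~\ref{ex:nocube}).
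\end{rem}

From now on $R$ is any adelic cube.

\begin{lem}\label{lem:rings}
Let $0\leqslant k\leqslant d$ and $A\subseteq[k-1]$.
\begin{enumerate}[(a)]
\item Every $R(A\cup k)$-module is $\Lge{k}$-local.
\item The map $\E{k}\otimes R(A)\to\E{k}\otimes R(A\cup k)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R(A\cup k)=\prod_xL_xY_x$, where $Y_x$ is $R(A)$ or $\Lambda_xR(A)$. By~\eqref{eq:Vx}, each $V_x$ contains all primes of dimension less than $k$. So each factor is $\Lge{k}$-local, and hence so is the product. A module $M$ is a retract of $R(A\cup k)\otimes M$, which proves (a).

For (b), let $F$ be the fibre of $R(A)\to R(A\cup k)$. The object $\E{k}$ lies in the localizing $\otimes$-ideal generated by the $\Lge{k}K_\p$ with $\dim\p\leqslant k$, and these vanish if $\dim\p<k$. It therefore suffices to show that $\Lge{k}K_\p\otimes F\simeq0$ when $\dim\p=k$.

Put $y=\alpha(\p)$. As $K_\p$ is dualizable, $K_\p\otimes-$ preserves products. Moreover $K_\p$ is $V_x$-torsion for $x\neq y$ by~\eqref{eq:Vx}, and it is $W_y$-torsion. Using Proposition~\ref{prop:standard}(3) for the second step, we obtain equivalences
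\[K_\p\otimes R(A\cup k)\simeq K_\p\otimes L_yY_y\simeq K_\p\otimes L_yR(A)\]
under $K_\p\otimes R(A)$. Hence $K_\p\otimes F\simeq K_\p\otimes\Gamma_{V_y}R(A)$, which is $(\overline{\{\p\}}\cap V_y)$-torsion by Proposition~\ref{prop:standard}(2). Since $\p\notin V_y$, this set consists of primes of dimension less than $k$. Thus $\Lge{k}$ annihilates $K_\p\otimes F$.
\end{proof}

\section{Cubes and cofibre diagrams}\label{sec:cubes}

This section is formal. We regard a whole diagram of modules as one object of a stable category, so that its cofibres can be taken all at once.

\subsection{Modules over cubes}
For a subposet $P\subseteq\PP([d])$, let $\Mod(P)$ be the category of modules over the ring $R|_P$ in $\Fun(P,\C)$, with the vertexwise tensor product. Its objects are the lifts of $R|_P$ along the cartesian fibration $\Mod(\C)\to\CAlg(\C)$, whose pullback functors are restriction of scalars~\cite[Corollary 4.2.3.2]{HA}. Thus an object $M$ consists of $R(A)$-modules $M(A)$ and coherent $R(A)$-linear maps $M(A)\to M(B)$ for $A\subseteq B$. The category $\Mod(P)$ is stable and tensored over $\C$, with cofibres and tensors computed vertexwise. We call $M$ \emph{extended} if all the maps $R(B)\otimes_{R(A)}M(A)\to M(B)$ are equivalences.

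The categories of modules over the cubes and the punctured cubes are
\[\Cb_k=\Mod(\PP([k]))\qquad\text{and}\qquad\Pc_k=\Mod(\PP([k])_{\neq\varnothing}).\]
The constant diagram functor and the free module functor both have right adjoints. Composing these adjunctions gives
\begin{equation}\label{eq:adj}
R\otimes-\colon\C\rightleftarrows\Pc_d:\lim,
\end{equation}
where $\lim$ is the limit of the underlying diagram in $\C$.

For $M\in\Pc_k$, define objects of $\Pc_{k-1}$ by
\[M^-(A)=M(A),\qquad M^+(A)=M(A\cup k),\qquad\partial M=\mathrm{cofib}(M^-\to M^+),\]
where scalars are restricted to $R(A)$ in the second formula. The same formulas apply to $\Cb_k$ and to cubes in $\C$. The functor $\partial$ is exact, and it commutes with forgetting module structures and with deleting the vertex $\varnothing$.

A cube in $\C$ is \emph{cartesian} if its value at $\varnothing$ is the limit of the remaining diagram. In particular, a cube indexed on $\PP([-1])$ is cartesian exactly when it is zero. We use the following standard fact.

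\begin{lem}[{\cite[Proposition 1.2.4.13 and Lemma 1.2.4.15]{HA}}]\label{lem:cartesian}
For $k\geqslant0$, a cube $C\colon\PP([k])\to\C$ is cartesian if and only if $\partial C$ is cartesian.
\end{lem}

\subsection{Layers}
Let $Q$ be the poset of subsets of $[d]$ containing $d$. Note that $M^+$ makes sense for $M\in\Mod(Q)$.

\begin{defn}\label{defn:cofibre}
A \emph{cofibre diagram} $N$ consists of:
\begin{enumerate}[(i)]
\item \emph{layers} $N^d\in\Mod(Q)$ and $N^k\in\Pc_k$ for $0\leqslant k<d$;
\item a map $(N^d)^+\to N^{d-1}$ in $\Pc_{d-1}$, if $d>0$;
\item for $0<k<d$, a cofibre sequence $(N^k)^-\to(N^k)^+\to N^{k-1}$ in $\Pc_{k-1}$ extending the structure map of $N^k$.
\end{enumerate}
Writing $\Ar$ and $\Cof$ for categories of arrows and of cofibre sequences, the category of cofibre diagrams is the iterated pullback
\[\Cc=\Mod(Q)\times_{\Pc_{d-1}}\Ar(\Pc_{d-1})\times_{\Ar(\Pc_{d-2})}\Cof(\Pc_{d-2})\times\cdots\times_{\Ar(\Pc_0)}\Cof(\Pc_0).\]
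Taking iterated cofibres defines a functor
\[\mathsf{L}\colon\Pc_d\to\Cc,\qquad\mathsf{L}M=(M|_Q,\partial M,\dots,\partial^dM).\]
\end{defn}

\begin{rem}\label{rem:coherence}
This is the category described in~\cite[Remark 8.9 and Definition 8.13]{BGPW}, where $N^k(A)$ is written $N(A^k)$, and $\mathsf{L}$ is the functor of~\cite[Corollary 8.19]{BGPW}. There the category is assembled from its faces by pullbacks. We read these as requiring that module structures agree where faces overlap, and that null homotopies are natural in $A$. Neither requirement is spelt out in those pullbacks, but the theorem would be false without either one (Example~\ref{ex:coherence}).
\end{rem}

\begin{lem}\label{lem:rotate}
The functor $\mathsf{L}\colon\Pc_d\to\Cc$ is an equivalence.
\end{lem}

\begin{proof}
For a stable category $\D$, the two functors $\Cof(\D)\to\Ar(\D)$ which record the first and the second map are equivalences~\cite[Remark 1.1.1.7]{HA}. We may therefore discard the data (iii) together with the layers below $d-1$, and exchange the map (ii) for its fibre. This turns $\mathsf{L}$ into the functor
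\[\Pc_d\to\Mod(Q)\times_{\Pc_{d-1}}\Ar(\Pc_{d-1}),\qquad M\mapsto(M|_Q,\ M^-\to M^+),\]
where the pullback is now formed using the target of an arrow.

Put $P=\PP([d-1])_{\neq\varnothing}$. A chain of non-empty subsets of $[d]$ either lies in $Q$ or does not have $\{d\}$ as a member. So the nerve of the punctured cube is the union of $Q$ and $P\times\Delta^1$ along $P\times\{1\}$, and
\[\Pc_d\simeq\Mod(Q)\times_{\Mod(P\times\{1\})}\Mod(P\times\Delta^1).\]
By the universal property of restriction of scalars, a module on $P\times\Delta^1$ is the same as a module on $P\times\{1\}$ together with a map in $\Pc_{d-1}$ into its restriction. That is,
\[\Mod(P\times\Delta^1)\simeq\Mod(P\times\{1\})\times_{\Pc_{d-1}}\Ar(\Pc_{d-1}).\]
Combining the last two equivalences proves the lemma.
\end{proof}

\section{The torsion model}\label{sec:model}

We now define the model, check that $\C$ embeds in it, and show that the right adjoint of the embedding detects zero objects.

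\subsection{Embedding in the model}

\begin{defn}[{\cite[Definition 9.4]{BGPW}}]\label{defn:model}
The \emph{torsion model} $\Ct$ is the full subcategory of $\Cc$ on those $N$ such that, for all $0\leqslant k\leqslant d$:
\begin{enumerate}[(T1)]
\item the layer $N^k$ is extended;
\item the vertex $N^k(k)$ is $\Gle{k}$-torsion.
\end{enumerate}
For $X\in\C$ we put $X_\tors=\mathsf{L}(R\otimes X)$.
\end{defn}

\begin{prop}\label{prop:layers}
Let $M$ be an extended object of $\Cb_d$ or $\Pc_d$. For $-1\leqslant k\leqslant d$, the module $\partial^{d-k}M$ is equivalent to the restriction of $\Sigma^{d-k}\Gle{k}M$ to subsets of $[k]$.
\end{prop}

\begin{proof}
The case $k=d$ is trivial. By downward induction, it suffices to show that $\partial\Gle{k}M\simeq\Sigma\Gle{k-1}M^-$ for an extended $M$ in $\Cb_k$ or $\Pc_k$. From~\eqref{eq:E} we get a cofibre sequence
\[\partial\Gle{k-1}M\to\partial\Gle{k}M\to\partial(\E{k}\otimes M).\]
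Since $M$ is extended, the edge $A\to A\cup k$ of $\E{k}\otimes M$ is obtained by applying $-\otimes_{R(A)}M(A)$ to the equivalence of Lemma~\ref{lem:rings}(b). So the third term is zero. By Lemma~\ref{lem:rings}(a) we have $\Gle{k-1}M^+\simeq0$, so the first term is $\Sigma\Gle{k-1}M^-$.
\end{proof}

\begin{cor}\label{cor:unit}
If $M\in\Pc_d$ is extended, then $\mathsf{L}M\in\Ct$. Moreover, the unit of the adjunction~\eqref{eq:adj} is an equivalence.
\end{cor}

\begin{proof}
The modules $\Sigma^{d-k}\Gle{k}M$ are extended and have $\Gle{k}$-torsion vertices, which gives the first claim. For $X\in\C$, apply the proposition to the full cube $R\otimes X\in\Cb_d$. Since $\Gle{-1}=0$, we find that $\partial^{d+1}(R\otimes X)\simeq0$. By Lemma~\ref{lem:cartesian} this cube is cartesian, which says that the unit $X\to\lim_{A\neq\varnothing}R(A)\otimes X$ is an equivalence.
\end{proof}

\subsection{Reconstruction}
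The next proposition is the heart of the proof.

\begin{prop}\label{prop:conservative}
Let $M\in\Pc_d$ be such that $\mathsf{L}M\in\Ct$. If $\lim M\simeq0$, then $M\simeq0$.
\end{prop}

\begin{proof}
Complete the underlying diagram of $M$ to a cartesian cube $C^d$ in $\C$ by placing $\lim M$ at $\varnothing$, and put $C^k=\partial^{d-k}C^d$. Then $C^{-1}\simeq0$ by Lemma~\ref{lem:cartesian}. For $0\leqslant k\leqslant d$ and $A\subseteq[k-1]$ there are cofibre sequences
\begin{equation}\label{eq:cousin}
C^k(A)\to C^k(A\cup k)\to C^{k-1}(A),
\end{equation}
whose middle terms underlie vertices of the $k$th layer of $\mathsf{L}M$. We prove the following by induction on $k$; the case $k=d$ gives the proposition.
\begin{center}
\emph{The object $C^k(\varnothing)$ is $\Gle{k}$-torsion, and if it is zero then $C^k\simeq0$.}
\end{center}
This is trivial for $k=-1$. For $k\geqslant0$, consider~\eqref{eq:cousin} with $A=\varnothing$. The middle term is $\Gle{k}$-torsion by (T2), and the last term is $\Gle{k-1}$-torsion by induction. So the first term is $\Gle{k}$-torsion.

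If the first term is zero, then $C^k(k)\simeq C^{k-1}(\varnothing)$. The left side is $\Lge{k}$-local by Lemma~\ref{lem:rings}(a), and the right side is $\Gle{k-1}$-torsion, so both vanish. Now (T1) gives $C^k(A\cup k)\simeq0$ for all $A$, and the induction hypothesis gives $C^{k-1}\simeq0$. By~\eqref{eq:cousin}, $C^k\simeq0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\C$ satisfy Hypothesis~\ref{hyp}. For all assembly data $(\A,\alpha)$ and every associated adelic cube $R$, the functor $(-)_\tors\colon\C\to\Ct$ is an equivalence, with inverse $\lim\circ\,\mathsf{L}^{-1}$.
\end{thm}

\begin{proof}
Let $\D\subseteq\Pc_d$ be the full subcategory of those $M$ with $\mathsf{L}M\in\Ct$. By Lemma~\ref{lem:rotate}, $\mathsf{L}$ identifies $\D$ with $\Ct$. Conditions (T1) and (T2) ask that certain exact functors vanish on $M$, so $\D$ is closed under cofibres.

By Corollary~\ref{cor:unit}, the adjunction~\eqref{eq:adj} restricts to an adjunction $\C\rightleftarrows\D$ whose unit is an equivalence. For $M\in\D$, the triangle identity then shows that $\lim$ inverts the counit $R\otimes\lim M\to M$. The cofibre of the counit thus lies in $\D$ and has limit zero. It vanishes by Proposition~\ref{prop:conservative}, so the counit is also an equivalence.
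\end{proof}

The adelic model of~\cite[Theorem 9.3]{BG} and~\cite[Theorem 4.13]{BGPW} follows at once.

\begin{cor}
The functor $R\otimes-$ is an equivalence from $\C$ to the full subcategory of extended objects in $\Pc_d$.
\end{cor}

\begin{proof}
This subcategory contains the image of $R\otimes-$. It is contained in $\D$ by Corollary~\ref{cor:unit}, and we have just shown that $R\otimes-\colon\C\to\D$ is an equivalence.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Cousin towers}
For $M=R\otimes X$, Proposition~\ref{prop:layers} and Lemma~\ref{lem:rings} identify the case $A=\varnothing$ of~\eqref{eq:cousin} with
\[\Sigma^{d-k}\Gle{k}X\to\Sigma^{d-k}\E{k}\otimes X\to\Sigma^{d-k+1}\Gle{k-1}X.\]
The vertices restored in Proposition~\ref{prop:conservative} are thus the stages of the Cousin tower, up to suspension. See~\cite{Cousin} for the resulting Cousin complex in rational torus-equivariant spectra.

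\subsection{Non-Noetherian spectra}
Sections~\ref{sec:cubes} and~\ref{sec:model} use only the chain of smashing functors $\Gle{k}$ and the conclusions of Lemma~\ref{lem:rings}. Drop the hypotheses on $\Spc(\C^\omega)$, and choose a chain of Thomason subsets $\varnothing=V_{-1}\subseteq\cdots\subseteq V_d=\Spc(\C^\omega)$. Put $\Gle{k}=\Gamma_{V_k}$ and $\Lge{k}=L_{V_{k-1}^c}$, and build $R$ from the functors $T_k=\Lge{k}\Lambda_{V_k}$. Part (a) of Lemma~\ref{lem:rings} is then clear. Part (b) holds because $\E{k}\otimes-$ inverts both $Y\to\Lambda_{V_k}Y$ and $Y\to\Lge{k}Y$. So the same proof gives a torsion model for any such chain, for instance in the category of all $p$-local spectra.

\subsection{The role of the definitions}
We end with the examples promised in Remarks~\ref{rem:cube} and~\ref{rem:coherence}. In each of them $\alpha=\mathrm{id}$.

\begin{ex}\label{ex:nocube}
Let $S\subseteq\Q(t)$ be the intersection of the valuation rings $\Z_{(p)}+t\Q[t]_{(t)}$ and $\Q[t]_{(1-t)}$. These are the localizations of $S$ at its two maximal ideals $\m$ and $\m'$~\cite[Theorem 12.2]{Matsumura}. The only other primes are $0$ and a prime $\p$ whose closure $\{\p,\m\}$ is cut out by $t$. By~\cite{Thomason}, the derived category $\mathsf{D}(S)$ satisfies Hypothesis~\ref{hyp} with $d=2$. The formula of~\cite[Definition 4.1]{BGPW} gives
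\[R(1)=L_\p\Lambda_\p S=\Q[[t]],\]
while $R(\{0,1\})$ has $L_\p\Lambda_{\m'}S=\Q((1-t))$ as a factor. The element $1-t\in S$ is a square in $\Q[[t]]$ but not in $\Q((1-t))$. Hence there is no $S$-algebra map $R(1)\to R(\{0,1\})$, and no cube of rings has these vertices.
\end{ex}

\begin{ex}\label{ex:coherence}
Suppose that a vertex could carry unrelated module structures on different faces. In $\mathsf{D}(\Z_{(p)})$, an isomorphism of rational vector spaces $\Q_p\cong\Q_p^2$ would then give an object $\Q\to\Q_p\cong\Q_p^2\to0$ of the model. It is not of the form $X_\tors$, since its two $\Q_p$-module structures have different dimensions.

Suppose instead that the cofibre sequences in Definition~\ref{defn:cofibre}(iii) were only given vertex by vertex. Let $S$ be a Dedekind domain with a non-principal ideal $I$, and let $\C$ be the product of $\mathsf{D}(S)$ with any example of dimension $3$. The diagrams $S_\tors$ and $I_\tors$ have equivalent vertices, and these vanish for $A\not\subseteq[1]$. We could therefore join layers $3$ and $2$ of $S_\tors$ to layers $1$ and $0$ of $I_\tors$. If the result were $X_\tors$, the upper layers would give $X\simeq S$, and the limit of layer $1$ would give $X\simeq I$. This is a contradiction.
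\end{ex}

\end{document}
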